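# Learning in Games with Player-Specific Delays: Regret That Depends Only on One's Own Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimistic learning is fast in self-play because each player can predict her next gradient from a recent one. Under delayed feedback, the best known rates require the players to share one delay sequence, or to communicate and wait for the slowest among them. We give an uncoupled rule for all smooth convex $N$-player games with the following properties: *(i)* it uses no communication and no prior information on the delays, which may be player-specific, adversarial, or infinite; *(ii)* in self-play, a player who never misses more than $\sigma$ gradients, and whose received gradients are at most $d$ rounds late, has regret $O\big((\sigma+1)\log^2(\sigma+2)\log^2(\sigma+d+2)\big)$, whatever the horizon and the other players' delays; and *(iii)* in finite games, this bound is logarithmic in the number of actions. The dependence on the delay is optimal up to the logarithmic factors. The proof shows that the quadratic variation of play stays polylogarithmic at every time scale.

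## 1 Introduction

Two kinds of guarantee coexist in the theory of learning in games. A player who treats the others as adversaries can secure regret $O(\sqrt T)$ over $T$ rounds by herself. If all players use an optimistic rule, they can do much better, because each of them moves gradually and so makes the others' gradients predictable [13, 16]. This mechanism gives polylogarithmic regret in general-sum games [3, 6], and regret independent of $T$ in finite games [1, 11, 14].

The difference matters once feedback is delayed. The first guarantee remains individual: the regret is $O(\sqrt{T+d_{\rm tot}})$, where $d_{\rm tot}$ is the sum of the player's own delays [12]. The second is a collective effect, and delays are seldom shared. One bidder may see each outcome at once, while another receives a daily report. We therefore ask: *can every player obtain a fast rate that depends on her own delay alone?*

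Existing fast rates rely on synchronization. Fujimoto et al. [7] showed that a delay of one round already breaks the usual optimistic guarantee, and obtained social regret $O((d+1)^2)$ for a fixed, known, common delay $d$. For zero-sum games, Zhuang et al. [17] improved this to $\tilde O(d+1)$ and proved an $\Omega(d+1)$ lower bound.

The closest work is that of Esposito et al. [4]. For an arbitrary delay sequence common to all players, they obtain regret $O(\sigma+1)$, where $\sigma$ is the largest number of pending gradients. This holds in zero-sum games and in games with nonnegative social regret. For player-specific delays, their two players communicate which rounds they have received and both adopt the larger delay. Each then has regret $O(\sigma_1+\sigma_2+1)$, so a player with immediate feedback pays for her opponent's delay.

**Our contributions and related work.** We answer the question positively, with a rule that has the following guarantees.

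1. In every smooth convex game, each player's regret in self-play is nearly linear in her own number of pending gradients. The bound involves neither the horizon nor any other player's delays (Theorem 4). It is optimal up to logarithms of her own delay parameters (Proposition 5).
2. The players exchange no messages and know nothing about the delays in advance.
3. At every time scale $D$, the quadratic variation of each player's actions is polylogarithmic in $D$ (Corollary 3).
4. A fallback adds worst-case protection without changing self-play (Proposition 6).

We know of no earlier fast rate that is free of the opponents' delays, even in two-player zero-sum games.

Several ingredients come from earlier work. Pairing a large optimistic step with a small update step is the learning rate separation of Hsieh et al. [9]. Slowing down a player whose regret is becoming negative is the principle of cautious optimism [15]. We use the stabilization of Fang et al. [5], which Hsieh et al. [8] combined in games with regularization weights that each player adapts locally. Several proximal centers appear in recursive regularization [2] and in [4], where they are past actions selected by the delay pattern. What we add is a family of centers that follow the play at all dyadic speeds, and the resulting control of every time scale.

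## 2 Online learning in games with delays

We write $\lg x=1+\log_2x$. The notation $a\lesssim b$ means $a\le Cb$ for an absolute constant $C$.

### 2.1 Smooth convex games

Each player $i\in\{1,\dots,N\}$ has a compact convex action set $X_i$ and a loss function $\ell_i:\prod_kX_k\to\mathbb R$. We treat two geometries. Each comes with a divergence $B$, a center $z^\circ\in X_i$ and a size parameter $\Omega$.

- **(E)** Each $X_i$ has diameter at most $2$ in the Euclidean norm. Here $B(u,z)=\frac12\|u-z\|^2$, the center is arbitrary, and $\Omega=2$.
- **(S)** Each $X_i$ is a simplex on at most $m$ actions, with the $\ell_1$ norm. Here $B(u,z)=\sum_au_a\ln(u_a/z_a)$, the center is uniform, and $\Omega=2+\ln m$.

In both cases the diameter is at most $2$, the function $B(u,\cdot)$ is convex, $B(u,z)\ge\frac12\|u-z\|^2$, and $B(u,z^\circ)\le\Omega$. The dual norm is written $\|\cdot\|_*$.

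**Assumption 1 (Convexity and smoothness).** Each $\ell_i$ is convex and differentiable in $x_i$. For some $L\ge1$, its gradient $V_i=\nabla_{x_i}\ell_i$ satisfies
$$\|V_i(\mathbf x)\|_*\le1,\qquad \|V_i(\mathbf x)-V_i(\mathbf y)\|_*^2\le L^2\sum_{k=1}^N\|x_k-y_k\|^2 .$$

We set $K=L\sqrt N$ and assume that the players know $K$ and $\Omega$.

**Example 1 (Continuous games).** After rescaling, any game with compact convex action sets, individually convex losses and Lipschitz gradients satisfies Assumption 1 in geometry (E).

**Example 2 (Finite games).** The mixed extension of a finite game with losses in $[-1,1]$ satisfies $\|V_i(\mathbf x)-V_i(\mathbf y)\|_\infty\le\sum_k\|x_k-y_k\|_1$. Thus Assumption 1 holds in geometry (S), with $K=N$.

### 2.2 Delayed feedback and regret

In round $t$ the players choose a profile $\mathbf x_t$. Player $i$ receives $g_{i,t}=V_i(\mathbf x_t)$, with its time stamp, at the end of round $t+d_{i,t}$, where $d_{i,t}\in\{0,1,\dots,\infty\}$. She observes nothing else. Our upper bounds hold pathwise, so an adaptive adversary may choose the delays.

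The *backlog* of player $i$ in round $t$ is the number of rounds $s<t$ with $s+d_{i,s}\ge t$. For a horizon $T$, define

- $\sigma_i$, her largest backlog in rounds $1,\dots,T$;
- $d_i$, the largest delay among the gradients that she receives by the end of round $T$, or $0$ if there are none.

A lost gradient counts only toward $\sigma_i$. If all her delays are at most $d$, then $\sigma_i,d_i\le d$.

By convexity, her regret satisfies
$$\mathrm{Reg}_i(T):=\max_{u\in X_i}\sum_{t=1}^T\big(\ell_i(\mathbf x_t)-\ell_i(u,\mathbf x_{-i,t})\big)\le\max_{u\in X_i}\sum_{t=1}^T\langle g_{i,t},x_{i,t}-u\rangle .$$
We call the right-hand side the linearized regret.

## 3 Optimism under unequal delays and its failures

The standard reduction for delays interleaves independent copies of a learner [10]. It preserves fast rates when all players follow the same schedule [4, 17]. Otherwise, a slow player keeps jumping between her copies, and a fast opponent can no longer predict a gradient from the previous one.

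Fast players can also harm slow ones, as the following motivating example shows. Let two undelayed players run optimistic gradient descent with step $\eta$ on $\ell_1=\varepsilon x_1x_2=-\ell_2$. With $w=x_1+\mathrm ix_2$ and $\theta=\eta\varepsilon$, the recursion is $w_{t+1}=w_t+\mathrm i\theta(2w_t-w_{t-1})$. Its dominant eigenvalue is
$$\tfrac12\big(1+\sqrt{1-4\theta^2}\big)+\mathrm i\theta .$$
For $\theta=1/D$, the play turns by about one radian every $D$ rounds, and it takes order $D^2$ rounds to decay.

The squared one-step increments sum to $O(1)$, so this trajectory looks stable to an undelayed player. Now add a third player with delay $D$ whose gradient is $x_1$. Her latest gradient is off by a constant in order $D^2$ rounds. Delayed optimistic bounds scale as the square root of the delay times the total squared prediction error [4], which gives $D^{3/2}$ rather than $D$.

A player who does not know the others' delays should therefore be stable at every time scale. For a finite sequence $f=(f_t)$ in a normed space and an integer $D\ge1$, define
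$$\mathrm{Var}_D(f)=\sup\Big(\sum_k\|f_{t_k}-f_{s_k}\|^2\Big)^{1/2},\qquad [f]=\sup_{D\ge1}\frac{\mathrm{Var}_D(f)}{\lg^2D}.$$
The first supremum is over families of disjoint intervals $(s_k,t_k]$ of length at most $D$. In the example, $\mathrm{Var}_1$ is bounded while $\mathrm{Var}_D$ is of order $\sqrt D$. Our rule keeps the seminorm $[\,\cdot\,]$ of the play bounded.

## 4 Multi-scale anchoring and adaptive regularization

We describe the rule for one player and drop her index.

### 4.1 Hints and prediction errors

The player puts arriving gradients in a first-in-first-out queue. At the end of each round she releases one, if the queue is nonempty. Let $s'\ge s$ be the round in which $g_s$ is released, with $s'=\infty$ if it never is. Let $n_t$ be one plus her largest backlog in rounds $1,\dots,t$. She knows $n_t$ at the start of round $t$. Moreover $n_1=1$, $n_t\le n_{t+1}\le n_t+1$, and $n_T=\sigma+1$.

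In a round with a release, the number of unreleased gradients does not change. After a round without one, it equals the backlog. Hence it never exceeds the largest backlog so far, and no gradient that arrives by round $T$ waits in the queue for more than $\sigma$ rounds. That is,
$$\#\{s:s<t\le s'\}\le n_t-1,\qquad s'-s\le d+\sigma\quad\text{whenever }s'\le T.\tag{1}$$

Let $\tau(t)$ be the largest $s$ with $s'<t$. If there is none, set $\tau(t)=0$, with the convention $g_0=0$. The function $\tau$ is nondecreasing, and (1) gives
$$t-n_t\le\tau(t)<t.\tag{2}$$
The hint is $h_t=g_{\tau(t)}$, and its error is $e_t=g_t-h_t$. We set $\xi_t=e_s$ if $s'=t$, and $\xi_t=0$ if nothing is released in round $t$.

### 4.2 The anchored update

The player keeps *anchors* $z_{j,t}\in X$ for $j=0,1,2,\dots$, all starting at $z^\circ$. Anchor $j$ has weight
$$\pi_j=\frac{2^{-j}}{(j+1)^2},\qquad\text{so that}\qquad \pi_0=1,\quad\sum_{j\ge1}\pi_j\le\frac15,\quad\sum_{j\ge0}2^j\pi_j\le2 .$$
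An anchor $z$ pulls an action $x$ with the force
$$F(z,x)=z-x\ \text{ in (E)},\qquad F(z,x)_a=\frac{z_a-x_a}{z_a+x_a}\ \text{ in (S)}.$$
The action $x_t\in X$ balances these forces against the hint:
$$\Big\langle\eta_th_t-\sum_j\pi_jF(z_{j,t},x_t),\,x_t-u\Big\rangle\le0\qquad\text{for all }u\in X.\tag{3}$$
In (E), $x_t$ is the projection onto $X$ of $(\sum_j\pi_jz_{j,t}-\eta_th_t)/\sum_j\pi_j$. In (S), it is the positive solution constructed in Lemma 8.

Let $M(z,w)=\arg\min_{y\in X}\{\langle w,y\rangle+B(y,z)\}$ be the mirror step, and put
$$v_{0,t}=F(z_{0,t},x_t)+\eta_t\xi_t,\qquad v_{j,t}=F(z_{j,t},x_t)\quad(j\ge1).$$
At the end of round $t$, every anchor with $2^j\le t$ is updated by
$$z_{j,t+1}=(1-\beta_t)\,M\big(z_{j,t},2^{-j}\alpha_tv_{j,t}\big)+\beta_tz^\circ.\tag{4}$$
The other anchors stay at $z^\circ$, so only $O(\lg t)$ of them need to be stored.

### 4.3 Adapting the rates

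Define
$$r_{j,t}^2=\langle F(z_{j,t},x_t),z_{j,t}-x_t\rangle,\qquad q_t=\sum_j\pi_jr_{j,t}^2 .$$
The quantity $q_t$ measures how far the action is from the anchors. Given $\gamma\in(0,1/20]$, set
$$\kappa_t=\lg^3n_t,\qquad\Lambda_t=8\kappa_tn_t+\frac1{8\Omega}\sum_{s<t}\kappa_sq_s,$$
$$\eta_t=\frac\gamma{\kappa_t},\qquad\alpha_t=\frac{\kappa_t}{\Lambda_t},\qquad\beta_t=1-\frac{\Lambda_t}{\Lambda_{t+1}}.\tag{5}$$
We call (3)–(5) *multi-scale anchoring* (MSA).

The first term of $\Lambda_t$ ensures that $\alpha_t\le1/(8n_t)$, so the anchors are slow relative to the player's own backlog. The second term slows them further as the $q_t$ accumulate. The factor $\kappa_t$ limits the jumps that stale hints cause in the play.

### 4.4 A template regret inequality

Each $q_t$ enters the regret with a negative sign, and this pays for the second term of $\Lambda_t$. What remains is the following bound, proved in Appendix A.

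**Lemma 1.** *For any gradients with $\|g_t\|_*\le1$, any delays and any $u\in X$, MSA satisfies*
$$\sum_{t=1}^T\langle g_t,x_t-u\rangle\le\frac{33\,\Omega\kappa_Tn_T}{\gamma}+3\gamma\sum_{t=1}^T\|e_t\|_*^2+\sum_{s:\,s'\le T}\|e_s\|_*\|z_{0,s'}-z_{0,s}\| .$$

## 5 Regularity of the trajectory of play

Fix $T$ and write $x=(x_t)_{t=1}^T$, $z_j=(z_{j,t})_{t=1}^T$ and $g=(g_t)_{t=0}^T$. The next theorem is the main step of the analysis. Its bound does not involve the delays.

**Theorem 2.** *There is an absolute constant $C_0$ such that, for any gradients with $\|g_t\|_*\le1$, any delays and any $T$, MSA satisfies*
$$[x]+[z_0]\le C_0\big(\sqrt\Omega+\gamma[g]\big).$$

*Idea of proof.* Fix a scale $D$. Once $\Lambda_t>D^2$, the anchors are so slow that the remaining rounds contribute a bounded amount. Before that time, only the first $O(\lg D)$ anchors are fast. Two consecutive anchors can move relative to each other only by making $\Lambda_t$ grow, up to prediction errors, and $\Lambda_t$ doubles only $O(\lg D)$ times. Chaining through these anchors gives the bound. The full proof is in Appendix B.

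From now on, all players use
$$\gamma=c/K,\qquad c=\min\{1/20,\,1/(2C_0)\}.\tag{6}$$

**Corollary 3.** *Let Assumption 1 hold, and let every player run MSA with (6). Then, for arbitrary delays and every player $i$,*
$$[g_i]\lesssim K\sqrt\Omega,\qquad[x_i]+[z_{i,0}]\lesssim\sqrt\Omega .$$

*Proof.* In a disjoint family of intervals, at most one starts at time $0$. Assumption 1 therefore gives
$$\mathrm{Var}_D(g_i)^2\le1+L^2\sum_k\mathrm{Var}_D(x_k)^2.$$
The number $G=\max_i[g_i]$ is finite because $T$ is. By Theorem 2,
$$G\le1+K\max_k[x_k]\le1+C_0K\sqrt\Omega+G/2 .$$
Hence $G\lesssim K\sqrt\Omega$, and a second use of Theorem 2 gives the other bound. ∎

## 6 Regret bounds

### 6.1 Main result: each player pays for her own delay

**Theorem 4.** *Let Assumption 1 hold, and let every player run MSA with (6). There is an absolute constant $C$ such that, for arbitrary delays, every $T$ and every player $i$,*
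$$\mathrm{Reg}_i(T)\le C\,K\Omega\,(\sigma_i+1)\,\lg^2(\sigma_i+1)\,\lg^2(\sigma_i+d_i+1).\tag{7}$$
*The same bound holds for the linearized regret.*

*Proof.* Drop the index $i$, and let $n=\sigma+1$ and $D=\sigma+d+1$. By (2), the intervals $(\tau(t),t]$ have length at most $n$, and each integer lies in at most $n$ of them. Lemma 9(a) in Appendix C and Corollary 3 give
$$\sum_{t\le T}\|e_t\|_*^2\le n\,\mathrm{Var}_n(g)^2\lesssim nK^2\Omega\lg^4n .$$
By (1), the intervals $(s,s']$ with $s'\le T$ have length at most $D$, and each integer lies in at most $n$ of them. In the same way,
$$\sum_{s'\le T}\|z_{0,s'}-z_{0,s}\|^2\le n\,\mathrm{Var}_D(z_0)^2\lesssim n\Omega\lg^4D .$$
Insert both bounds into Lemma 1, using Cauchy–Schwarz for its last term. Up to an absolute constant, the linearized regret is at most
$$K\Omega n\,\big(\lg^3n+\lg^4n+\lg^2n\,\lg^2D\big).$$
Since $n\le D$, this proves (7). ∎

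In a finite game, a player whose delays are at most $d$ thus has regret $O\big(N\lg m\cdot(d+1)\lg^4(d+1)\big)$. A player with immediate feedback has regret $O(N\lg m)$, even if her opponents' delays grow without bound.

In a two-player zero-sum game, the duality gap of the average actions is at most $(\mathrm{Reg}_1+\mathrm{Reg}_2)/T$. Theorem 4 therefore recovers the rate of [4] for player-specific delays, up to logarithms, with no communication. The bound of [4] has no logarithmic factors, so it remains smaller in that setting when communication is available and the two backlogs are comparable.

The linear dependence on $\sigma_i$ is necessary. The following elementary bound suffices to show this; see [17] for zero-sum games with a common delay.

**Proposition 5.** *Let player $i$ have constant delay $\sigma$, and let $T\ge\sigma+1$. For any learning rules, possibly randomized, there is a game satisfying Assumption 1 in which $\mathbb E\,\mathrm{Reg}_i(T)\ge\sigma+1$.*

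*Proof.* Take $X_i=[-1,1]$ and $\ell_i=\epsilon x_i$ for a uniformly random sign $\epsilon$, and let the other losses be zero. Round $t$ contributes $1+\epsilon x_{i,t}\ge0$ to the regret. The first $\sigma+1$ actions are independent of $\epsilon$, so each contributes $1$ in expectation. One of the two signs gives the claim. ∎

### 6.2 Protection against arbitrary opponents

Let $\mathcal A$ be a delayed online learning algorithm whose regret is at most $R(T,d_{\rm tot})$ on every run with at most $T$ rounds and total delay at most $d_{\rm tot}$. Here delays are truncated at the horizon. One can take $R=O(\sqrt{T+d_{\rm tot}})$, with a constant that depends on the geometry [4, 12].

Let $U_t$ be the right-hand side of (7) for horizon $t$. The player can compute it at the end of round $t$. She switches permanently to a fresh copy of $\mathcal A$ after the first round $t$ in which
$$\max_u\sum_{s:\,s+d_s\le t}\langle g_s,x_s-u\rangle>U_t+2n_t .$$

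**Proposition 6.** *If all players use this rule, nobody switches and (7) holds. Against arbitrary opponents, the regret is at most $U_T+6n_T+R(T,d_{\rm tot})$.*

*Proof.* At most $n_t$ gradients are missing at the end of round $t$, so the tested quantity is within $2n_t$ of the linearized regret. In self-play, Theorem 4 applies up to the first switch, so no test can be the first to fire.

In general, the linearized regret is at most $U_t+4n_t$ at the end of any round before the test fires. The round in which it fires adds at most $2$. The remaining rounds add at most $R(T,d_{\rm tot})$ to the regret. ∎

## 7 Concluding remarks

Fast learning in smooth convex games does not require synchronized feedback. If every player keeps her actions stable at all time scales, each of them pays only for her own delay.

Several gaps remain. We do not know whether the logarithmic factors in (7) are necessary. In undelayed finite games, our bound exceeds that of [14] by a factor of $\sqrt N$. Finally, MSA needs an upper bound on $L\sqrt N$, and it is open whether this can be learned from local feedback while keeping (7).

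## References

[1] O. Abbadi, R. Laraki, P. Mertikopoulos. Constant regret in general games via higher-order optimism. arXiv:2609.04113, 2026.

[2] Z. Allen-Zhu. How to make the gradients small stochastically: even faster convex and nonconvex SGD. NeurIPS, 2018.

[3] C. Daskalakis, M. Fishelson, N. Golowich. Near-optimal no-regret learning in general games. NeurIPS, 2021.

[4] E. Esposito, A. Jacobsen, H. Qiu, A. Ryabchenko, M. Zhang. Optimal learning in games with arbitrary delays: best-of-both-worlds for self-play and adversarial opponents. arXiv:2611.07773, 2026.

[5] H. Fang, N. Harvey, V. Portella, M. Friedlander. Online mirror descent and dual averaging: keeping pace in the dynamic case. ICML, 2020.

[6] G. Farina, I. Anagnostides, H. Luo, C.-W. Lee, C. Kroer, T. Sandholm. Near-optimal no-regret learning dynamics for general convex games. NeurIPS, 2022.

[7] Y. Fujimoto, K. Abe, K. Ariu. Learning from delayed feedback in games via extra prediction. NeurIPS, 2025.

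[8] Y.-G. Hsieh, K. Antonakopoulos, P. Mertikopoulos. Adaptive learning in continuous games: optimal regret bounds and convergence to Nash equilibrium. COLT, 2021.

[9] Y.-G. Hsieh, K. Antonakopoulos, V. Cevher, P. Mertikopoulos. No-regret learning in games with noisy feedback: faster rates and adaptivity via learning rate separation. NeurIPS, 2022.

[10] P. Joulani, A. György, C. Szepesvári. Online learning under delayed feedback. ICML, 2013.

[11] M. Liu, G. Farina, A. Ozdaglar. Constant individual regret in general games. arXiv:2608.31166, 2026.

[12] K. Quanrud, D. Khashabi. Online learning with adversarial delays. NeurIPS, 2015.

[13] A. Rakhlin, K. Sridharan. Optimization, learning, and games with predictable sequences. NeurIPS, 2013.

[14] A. Soleymani, G. Piliouras. Multiplicative optimism for constant regret in games. arXiv:2609.21976, 2026.

[15] A. Soleymani, G. Piliouras, G. Farina. Faster rates for no-regret learning in general games via cautious optimism. STOC, 2025.

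[16] V. Syrgkanis, A. Agarwal, H. Luo, R. Schapire. Fast convergence of regularized learning in games. NeurIPS, 2015.

[17] Zhuang et al., 2026, as reported in Section 1 of [4].

## Appendix A. Proof of Lemma 1

### A.1 Mirror steps, forces, and the action

Define the local norm $|w|_z=\|w\|_2$ in (E) and $|w|_z=(\sum_az_aw_a^2)^{1/2}$ in (S). In both cases $|w|_z\le\|w\|_*$. In (S), the update (4) keeps all anchors strictly positive.

**Lemma 7.** *Let $z,x\in X$, both positive in (S), and let $r^2=\langle F(z,x),z-x\rangle$.*

*(a) We have $\|F(z,x)\|_*\le2$, $r^2\le4$, $|F(z,x)|_z\le r$ and $\|z-x\|\le\sqrt2\,r$.*

*(b) If $\|w\|_*\le1$ and $z^+=M(z,w)$, then for all $u\in X$,*
$$\langle w,z-u\rangle\le B(u,z)-B(u,z^+)+|w|_z^2,\qquad\|z^+-z\|\le\sqrt2\,|w|_z .$$

*Proof.* Part (a) is immediate in (E). In (S), $r^2=\sum_a(z_a-x_a)^2/(z_a+x_a)$. The first three claims follow from $|z_a-x_a|\le z_a+x_a$ and $z_a\le z_a+x_a$. The last follows from Cauchy–Schwarz.

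In (E), the first inequality of (b) follows by expanding $\|z^+-u\|^2\le\|z-w-u\|^2$. In (S), it follows from
$$B(u,z^+)-B(u,z)=\langle w,u\rangle+\ln\sum_az_ae^{-w_a}$$
and the bound $e^{-y}\le1-y+y^2$ for $|y|\le1$. Taking $u=z$ gives $B(z,z^+)\le|w|_z^2$, which implies the second inequality. ∎

**Lemma 8.** *Let $(z_j)$ be points of $X$, positive in (S), all but finitely many equal to $z^\circ$. Let $\|w\|_*\le1/20$. Then (3), with $w$ in place of $\eta_th_t$, has a solution $x(z,w)$, positive in (S), such that*
$$\|x(z,w)-x(\tilde z,\tilde w)\|\le11\Big(\sum_j\pi_j\|z_j-\tilde z_j\|+\|w-\tilde w\|_*\Big).$$

*Proof.* In (E), this holds because projections are nonexpansive. In (S), it suffices to find a positive probability vector $x$ and a scalar $\nu$ with
$$\sum_j\pi_j\frac{z_{j,a}-x_a}{z_{j,a}+x_a}=w_a+\nu\qquad\text{for every coordinate }a.\tag{8}$$

*Existence.* As $x_a$ runs over $(0,\infty)$, the left side decreases strictly from $\sum_j\pi_j$ to $-\sum_j\pi_j$. So for $|\nu|\le1/4$ there is a unique solution $x_a(\nu)$, which is continuous and strictly decreasing in $\nu$.

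The terms with $j\ge1$ total at most $1/5$ in absolute value. At $\nu=1/4$ this forces $x_a\le z_{0,a}$ for all $a$. At $\nu=-1/4$ it forces $x_a\ge z_{0,a}$ for all $a$. Hence exactly one $\nu\in[-1/4,1/4]$ gives $\sum_ax_a=1$. For this solution,
$$|F(z_0,x)_a|\le\tfrac1{20}+\tfrac14+\tfrac15=\tfrac12 .$$

*Lipschitz bound.* Move the data along the segment from $(z,w)$ to $(\tilde z,\tilde w)$. Put
$$H_a=\sum_j\frac{2\pi_jz_{j,a}x_a}{(z_{j,a}+x_a)^2}\ \ge\ \frac{1-F(z_0,x)_a^2}2\ \ge\ \frac38 .$$
By the implicit function theorem, $(x,\nu)$ is differentiable along the segment. Differentiating (8) gives
$$\dot x_a=y_a-\dot\nu\,\frac{x_a}{H_a},\qquad y_a=\frac1{H_a}\Big(\sum_j\frac{2\pi_jx_a^2\,\dot z_{j,a}}{(z_{j,a}+x_a)^2}-x_a\dot w_a\Big).$$
Since $\sum_a\dot x_a=0$, we have $|\dot\nu|\sum_ax_a/H_a\le\|y\|_1$. Therefore
$$\|\dot x\|_1\le2\|y\|_1\le\frac{16}3\Big(2\sum_j\pi_j\|\dot z_j\|_1+\|\dot w\|_\infty\Big).$$
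Integrating along the segment completes the proof. ∎

### A.2 The regret inequality

Fix $u\in X$ and abbreviate $|v_{j,t}|=|v_{j,t}|_{z_{j,t}}$.

**Step 1: the anchors.** For $t\ge2^j$, let $z^+_{j,t}$ be the result of the mirror step in (4). Since $\alpha_t\le1/8$ and $\|v_{j,t}\|_*\le3$, Lemma 7(b) applies. Multiplying it by $2^j\Lambda_t$ gives
$$\kappa_t\langle v_{j,t},z_{j,t}-u\rangle\le2^j\Lambda_t\big(B(u,z_{j,t})-B(u,z^+_{j,t})\big)+\alpha_t\kappa_t|v_{j,t}|^2 .$$
By convexity of $B(u,\cdot)$ and the choice of $\beta_t$,
$$\Lambda_{t+1}B(u,z_{j,t+1})\le\Lambda_tB(u,z^+_{j,t})+(\Lambda_{t+1}-\Lambda_t)\Omega .$$
Anchor $j$ equals $z^\circ$ in round $2^j$. The divergence terms therefore telescope over $2^j\le t\le T$ to at most $2^j\Omega\Lambda_T$.

In each round $t\le T$ with $t<2^j$, we have $\kappa_t\langle v_{j,t},z_{j,t}-u\rangle\le4\kappa_T$. These rounds also contribute at most $2^j\Omega\Lambda_T$ in total.

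By Lemma 7(a), $\sum_j\pi_j|v_{j,t}|^2\le2q_t+2\eta_t^2\|\xi_t\|_*^2$. Each error $e_s$ occurs at most once among the $\xi_t$. Summing over $j$ with weights $\pi_j$ and using $\alpha_t\le1/8$, we obtain
$$S:=\sum_{t\le T}\kappa_t\sum_j\pi_j\langle v_{j,t},z_{j,t}-u\rangle\le4\Omega\Lambda_T+\frac14\sum_{t\le T}\kappa_tq_t+\frac{\gamma^2}4\sum_{t\le T}\|e_t\|_*^2 .\tag{9}$$

**Step 2: the hints.** Multiplying (3) by $\kappa_t$ and using the definition of $q_t$ gives
$$\gamma\langle h_t,x_t-u\rangle\le\kappa_t\sum_j\pi_j\langle F(z_{j,t},x_t),z_{j,t}-u\rangle-\kappa_tq_t .$$

**Step 3: the errors.** Since $\|x_t-z_{0,t}\|^2\le2q_t$, Young's inequality gives
$$\gamma\langle e_t,x_t-z_{0,t}\rangle\le\tfrac14q_t+2\gamma^2\|e_t\|_*^2 .$$
Let $P$ be the last sum in Lemma 1. By (1), at most $n_T$ rounds $s\le T$ have $s'>T$, and each has $\langle e_s,z_{0,s}-u\rangle\le4$. For every other round we replace $z_{0,s}$ by $z_{0,s'}$, which gives
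$$\sum_{s\le T}\langle e_s,z_{0,s}-u\rangle\le\sum_{t\le T}\langle\xi_t,z_{0,t}-u\rangle+P+4n_T .$$

**Conclusion.** Recall that $g_t=h_t+e_t$, $\kappa_t\eta_t=\gamma$ and $\kappa_t\ge1$. Steps 2 and 3 combine to
$$\gamma\sum_{t\le T}\langle g_t,x_t-u\rangle\le S-\frac34\sum_{t\le T}\kappa_tq_t+2\gamma^2\sum_{t\le T}\|e_t\|_*^2+\gamma P+4\gamma n_T .$$
Now insert (9) and use $4\Omega\Lambda_T\le32\Omega\kappa_Tn_T+\frac12\sum_{t\le T}\kappa_tq_t$. The terms in $q_t$ cancel. Since $4\gamma\le\Omega\kappa_T$, dividing by $\gamma$ proves Lemma 1. ∎

## Appendix B. Proof of Theorem 2

We use the properties of $\mathrm{Var}_D$ collected in Appendix C, and write $\Delta f_t=f_{t+1}-f_t$. Set
$$E=\sum_{s\le T}\frac{\eta_s^2\|e_s\|_*^2}{n_s},\qquad\Gamma=\Omega+E .$$

### B.1 Errors and hints

We first show that
$$E\lesssim\gamma^2[g]^2,\qquad[(\eta_th_t)_t]\lesssim\gamma+\gamma[g].\tag{10}$$
Say that round $s$ has *class* $p$ if $2^p\le n_s<2^{p+1}$. In that case $\eta_s\le\gamma(p+1)^{-3}$.

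By (2), the intervals $(\tau(s),s]$ of class $p$ have length at most $2^{p+1}$, and each integer lies in at most $2^{p+1}$ of them. By Lemma 9(a), the squared errors of class $p$ sum to at most $2^{p+1}(p+2)^4[g]^2$. Hence
$$E\le2\gamma^2[g]^2\sum_{p\ge0}\frac{(p+2)^4}{(p+1)^6}\lesssim\gamma^2[g]^2 .$$

Next, take a family of disjoint intervals $(s,t]$ of length at most $D$. Since $\eta_t$ is nonincreasing,
$$\|\eta_th_t-\eta_sh_s\|_*\le\eta_s\|g_{\tau(t)}-g_{\tau(s)}\|_*+(\eta_s-\eta_t).$$
The last terms sum to at most $\gamma$.

The intervals $(\tau(s),\tau(t)]$ are disjoint, because $\tau$ is nondecreasing. If $s$ has class $p$, such an interval has length at most $D-1+n_s\le2^{p+1}D$. Also $\lg(2^{p+1}D)\le(p+2)\lg D$. Summing class by class gives
$$\sum_{(s,t]}\eta_s^2\|g_{\tau(t)}-g_{\tau(s)}\|_*^2\le\gamma^2[g]^2\lg^4D\sum_{p\ge0}\frac{(p+2)^4}{(p+1)^6}.$$
This proves (10).

### B.2 A budget for the anchors' movement

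In the rest of the proof, increments are indexed by $1\le t<T$. Define
$$\rho_{0,t}=r_{0,t}+\eta_t\|\xi_t\|_*,\qquad\rho_{j,t}=r_{j,t}\ \ (j\ge1),\qquad A_t=\alpha_t\sum_j\pi_j\rho_{j,t}^2+\beta_t .$$
Lemma 7 and (4) give, for all $j$ and $t$,
$$\|z_{j,t}-x_t\|\lesssim\rho_{j,t},\qquad\|\Delta z_{j,t}\|\lesssim2^{-j}\alpha_t\rho_{j,t}+\beta_t .\tag{11}$$

Since $n_{t+1}\le n_t+1$ and $q_t\le5$, we have $\Lambda_{t+1}-\Lambda_t\lesssim\kappa_t$. Since $\lg^3n\lesssim n$, we also have $\alpha_t^2\le\kappa_t/(8n_t\Lambda_t)\lesssim1/\Lambda_t$. Thus
$$\Lambda_{t+1}\lesssim\Lambda_t,\qquad\beta_t\lesssim\alpha_t\lesssim\Lambda_t^{-1/2}.\tag{12}$$

The definition of $\Lambda_t$ gives $\alpha_tq_t\le8\Omega(\Lambda_{t+1}-\Lambda_t)/\Lambda_t\lesssim\Omega\beta_t$. Moreover, if $t=s'$ then $\alpha_t\le1/n_s$ and $\eta_t\le\eta_s$. It follows that
$$A_t\lesssim\Omega\beta_t+\alpha_t\eta_t^2\|\xi_t\|_*^2,\qquad\sum_t\alpha_t\eta_t^2\|\xi_t\|_*^2\le E.\tag{13}$$

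Fix $D\ge1$. Call $t$ *early* if $\Lambda_t\le D^2$, and *late* otherwise. The early rounds form an initial segment. We have
$$\beta_t\le\ln\frac{\Lambda_{t+1}}{\Lambda_t},\qquad\Lambda_t^{-1/2}\beta_t\le2\big(\Lambda_t^{-1/2}-\Lambda_{t+1}^{-1/2}\big).$$
Telescoping and using (12) gives $\sum_{\rm early}\beta_t\lesssim\lg D$ and $\sum_{\rm late}\alpha_t\beta_t\lesssim1/D$. In late rounds we also have $\alpha_t\lesssim1/D$. With (13), this yields
$$\sum_{\rm early}A_t\lesssim\Gamma\lg D,\qquad\sum_{\rm late}\alpha_tA_t\lesssim\frac\Gamma D,\qquad\sum_{t}\alpha_tA_t\lesssim\Gamma.\tag{14}$$
The third bound is the second one for $D=1$, when every round is late.

### B.3 Chaining across the anchors

Cut the time range at the first late round, or at $T$ if there is none. Let $\mathrm{Var}^{\rm e}_D$ and $\mathrm{Var}^{\rm l}_D$ be the variations on the early and late parts. We bound both for each anchor $z_k$. Let $J=\lceil\log_2D\rceil$.

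**Late rounds.** Since $4^{-k}\lesssim\pi_k$, (11) and (12) give $\|\Delta z_{k,t}\|^2\lesssim\alpha_tA_t$. By Lemma 9(b) and (14),
$$\mathrm{Var}^{\rm l}_D(z_k)\lesssim\sqrt\Gamma .$$

**Early rounds, $k\ge J$.** We have $4^{-k}\alpha_t^2\rho_{k,t}^2\le2^{-k}(k+1)^2\alpha_tA_t$. For $k\ge J$, we also have $D2^{-k}(k+1)^2\lesssim\lg^2D$. By (11), Lemma 9(b) and (14),
$$\mathrm{Var}^{\rm e}_D(z_k)\lesssim\Big(\lg^2D\sum_t\alpha_tA_t\Big)^{1/2}+\sum_{\rm early}\beta_t\lesssim\sqrt\Gamma\,\lg D .$$

**Early rounds, $k<J$.** For $j<J$, put $f_j=z_j-z_{j+1}$ and $\bar\rho_{j,t}=\rho_{j,t}+\rho_{j+1,t}$. By (11),
$$\|f_{j,t}\|\lesssim\min\{1,\bar\rho_{j,t}\},\qquad\|\Delta f_{j,t}\|\lesssim2^{-j}\alpha_t\bar\rho_{j,t}+\beta_t .$$
Since $\alpha_t,\beta_t\le1$, Lemma 9(c) gives
$$\mathrm{Var}^{\rm e}_D(f_j)^2\lesssim\sum_{\rm early}\big(2^{-j}\alpha_t\bar\rho_{j,t}^2+\beta_t\big).$$
For $j<J$ we have $2^{-j}\bar\rho_{j,t}^2\lesssim\lg^2D\,(\pi_j\rho_{j,t}^2+\pi_{j+1}\rho_{j+1,t}^2)$. Summing over $j$ and using (14),
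$$\sum_{j<J}\mathrm{Var}^{\rm e}_D(f_j)^2\lesssim\lg^2D\sum_{\rm early}A_t\lesssim\Gamma\lg^3D .$$
Finally, $z_k=z_J+\sum_{j=k}^{J-1}f_j$ and $J\le\lg D$. The triangle inequality, Cauchy–Schwarz and the previous case give
$$\mathrm{Var}^{\rm e}_D(z_k)\lesssim\sqrt\Gamma\,\lg^2D .$$

**Conclusion.** The three cases and (10) show that, uniformly in $k$,
$$[z_k]\lesssim\sqrt\Gamma\lesssim\sqrt\Omega+\gamma[g].$$
By Lemma 8, Minkowski's inequality and (10),
$$[x]\le11\Big(\sum_k\pi_k[z_k]+[(\eta_th_t)_t]\Big)\lesssim\sqrt\Omega+\gamma[g].$$
This proves Theorem 2. ∎

## Appendix C. Technical lemma on the variation of sequences

By Minkowski's inequality, $\mathrm{Var}_D$ is a seminorm. For the same reason, if the time range is cut into two parts that share an endpoint, the variation is at most the sum of the variations on the parts. Part (c) below is a discrete interpolation inequality of Agmon type.

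**Lemma 9.** *Let $f$ be a finite sequence in a normed space.*

*(a) If the intervals $(s_k,t_k]$ have length at most $D$, and each integer lies in at most $n$ of them, then $\sum_k\|f_{t_k}-f_{s_k}\|^2\le n\,\mathrm{Var}_D(f)^2$.*

*(b) If $\|\Delta f_t\|\le a_t+b_t$ with $a_t,b_t\ge0$, then $\mathrm{Var}_D(f)\le(D\sum_ta_t^2)^{1/2}+\sum_tb_t$.*

*(c) For every $D$, we have $\mathrm{Var}_D(f)^2\le3\sum_t(2\|f_t\|+\|\Delta f_t\|)\|\Delta f_t\|$.*

*Proof.* For (a), color the nonempty intervals greedily in order of their left endpoints. This splits them into at most $n$ families of disjoint intervals.

For (b), use Minkowski's inequality to separate the two terms. Then apply Cauchy–Schwarz to the $a_t$ within each interval, and bound the $\ell_2$ norm of the interval sums of the $b_t$ by their $\ell_1$ norm.

For (c), let $\varphi(y)=\|y\|y$. For $\|y\|\ge\|w\|$, write
$$\varphi(y)-\varphi(w)=\|y\|(y-w)+(\|y\|-\|w\|)w .$$
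This gives $\|\varphi(y)-\varphi(w)\|\le(\|y\|+\|w\|)\|y-w\|$.

The last term in the identity has norm at most $\frac12(\|y\|^2-\|w\|^2)\le\frac12\|\varphi(y)-\varphi(w)\|$. Hence
$$\|y-w\|^2\le2\|y\|\,\|y-w\|\le3\|\varphi(y)-\varphi(w)\| .$$
Combining the two bounds, for any $s<t$,
$$\|f_t-f_s\|^2\le3\sum_{p=s}^{t-1}\|\varphi(f_{p+1})-\varphi(f_p)\|\le3\sum_{p=s}^{t-1}\big(2\|f_p\|+\|\Delta f_p\|\big)\|\Delta f_p\| .$$
Summing over disjoint intervals proves (c). ∎
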